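\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}

\newcommand{\E}{{\rm E}^{\Phi}}
\newcommand{\add}{{\rm add}}
\newcommand{\thick}{{\rm thick}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\HK}{{\rm Hom}_{\mathscr K}}
\newcommand{\HD}{{\rm Hom}_{\mathscr D}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
\newcommand{\Kb}[1]{\mathscr{K}^{\rm b}(#1)}
\newcommand{\proj}[1]{#1\mbox{\rm -proj}}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Hu--Xi theorem on\\[2pt]
$\Phi$-Auslander-Yoneda algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hu and Xi proved that an almost $\nu$-stable derived equivalence
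between Artin algebras yields derived equivalences between the
$\Phi$-Auslander-Yoneda algebras of corresponding generators, and
that these are again almost $\nu$-stable if $\Phi$ is finite. We give
a short proof of both statements. Its main points are: (1) The
passage from $\Phi=\{0\}$ to an arbitrary admissible set is a formal
property of a single complex of modules, and does not involve the
given equivalence. (2) For $\Phi=\{0\}$, the required
self-orthogonality follows from two brutal truncations, one over each
of the two algebras.
\end{abstract}

\section{Introduction}

By Rickard's Morita theory \cite{R}, a derived equivalence is
constructed by producing a tilting complex and determining its
endomorphism ring. In this way, Hu and Xi \cite{HX} passed from
certain derived equivalences between Artin algebras to derived
equivalences between $\Phi$-Auslander-Yoneda algebras, a class that
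contains both Auslander algebras and Yoneda algebras. Subsequently,
Pan \cite{P} obtained an analogue for Cohen-Macaulay Auslander
algebras, Hu, Koenig and Xi \cite{HKX} constructed related
equivalences from approximation triangles, and Fang, Hu and Koenig
\cite{FHK} proved a converse for the Auslander algebras of
self-injective algebras. We are not aware, however, of a second proof
of the main theorem of \cite{HX} in its full generality. The purpose
of this paper is to give a short one.

The statement requires some terminology. Let $F:\Db{A}\to\Db{B}$ be a
derived equivalence between Artin algebras, let $G$ be a
quasi-inverse, and let $\cpx{Q}\simeq G(B)$ and
$\cpx{\bar Q}\simeq F(A)$ be radical complexes of projective modules.
Following \cite{HX1}, we call $F$ \emph{almost $\nu$-stable} if
$Q^i=0=\bar Q^{-i}$ for all $i>0$, and
$$\add\Big(\bigoplus_{i<0}Q^i\Big)=\add\Big(\bigoplus_{i<0}\nu_AQ^i\Big),
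\qquad
\add\Big(\bigoplus_{i>0}\bar Q^i\Big)=\add\Big(\bigoplus_{i>0}\nu_B\bar Q^i\Big),$$
where $\nu$ denotes the Nakayama functor. Such an $F$ induces an
equivalence $\bar F$ between the stable module categories
\cite[Theorem 1.1]{HX1}; the module $\bar F(X)$ is described in
Subsection \ref{almost}.

A set $\Phi$ with $0\in\Phi\subseteq\mathbb N$ is \emph{admissible}
if the conditions $i+j\in\Phi$ and $j+k\in\Phi$ are equivalent
whenever $i,j,k$ and $i+j+k$ lie in $\Phi$. For objects $X,Y$ of
$\Db{A}$, put
$$\E_A(X,Y):=\bigoplus_{k\in\Phi}\Hom_{\Db{A}}(X,Y[k]).$$
Elements are composed by the rule $(fg)_k=\sum_{i+j=k}f_i(g_j[i])$,
where $i,j,k\in\Phi$. Admissibility makes this composition
associative, and $\E_A(X):=\E_A(X,X)$ is the
\emph{$\Phi$-Auslander-Yoneda algebra} of $X$.

\begin{Theo}[{\cite[Theorem 1.1]{HX}}]\label{main}
Let $F:\Db{A}\to\Db{B}$ be an almost $\nu$-stable derived equivalence
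of Artin algebras, $X$ an $A$-module, and $\Phi$ an admissible set.
Put $M:=A\oplus X$ and $N:=B\oplus\bar F(X)$.

$(1)$ There is a derived equivalence between $\E_A(M)$ and $\E_B(N)$.

$(2)$ For finite $\Phi$, it can be chosen almost $\nu$-stable, so that
the two algebras are stably equivalent as well. For $\Phi=\{0\}$, this
applies to $\End_A(M)$ and $\End_B(N)$.
\end{Theo}

We deduce Theorem \ref{main} from the following result, in which
neither $A$, nor $F$, nor $\nu$ appears.

\begin{Theo}\label{lift}
Let $N$ be a module over an Artin algebra $B$, and let
$$\cpx{T}:\quad 0\lra T^0\lra T^1\lra\cdots\lra T^n\lra 0$$
be a complex over $\add(N)$ with $T^i$ projective-injective for
$i>0$. Suppose that $\Hom_B(N,\cpx{T})$ is a tilting complex over
$\End_B(N)$. Then, for every admissible set $\Phi$,
$$0\lra \E_B(N,T^0)\lra \E_B(N,T^1)\lra\cdots\lra \E_B(N,T^n)\lra 0$$
is a tilting complex over $\E_B(N)$, and its endomorphism algebra is
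isomorphic to the $\Phi$-Auslander-Yoneda algebra $\E_B(\cpx{T})$ of
the object $\cpx{T}$ of $\Db{B}$.
\end{Theo}

If $\cpx{T}\simeq F(M)$, then $\E_B(\cpx{T})\simeq\E_A(M)$ simply
because $F$ is a triangle equivalence. Thus Theorem \ref{main} (1)
comes down to one vanishing statement in the homotopy category of
$B$-modules.

The tilting complex obtained in this way is the one found by Hu and
Xi, and the relation by which we compare extension groups is that of
\cite[Lemma 3.8]{HX}. The simplification lies in three places.

(a) In \cite[Lemma 3.6]{HX}, self-orthogonality rests on a degree
bound for an auxiliary complex, taken from a proof in \cite{HX1}, and
the shift $1$ needs a separate argument with mapping cones. We treat
all positive shifts at once and need no such bound. The truncation
used for this is of the kind familiar from silting reduction
\cite[Section 3]{IY}.

(b) In \cite[3.7--3.10]{HX}, extensions are carried back and forth
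along $F$ and $G$, and a map between the two algebras is checked on
components to be multiplicative, injective and surjective. Here the
comparison of extensions is a consequence of self-orthogonality, and
the isomorphism is characterized by two equations that are preserved
by products.

(c) For part (2), the proof in \cite{HX} restricts the new equivalence
to maximal $\nu$-stable modules, reconstructs the inverse tilting
complex, and invokes \cite[Proposition 3.8 and Lemma 3.9]{HX1}. We
only have to follow the image of one projective module.

Section \ref{pre} lists the standard facts that we use. Section
\ref{proofs} contains the proofs of Theorems \ref{lift} and
\ref{main}. No result of \cite{HX} is assumed. The theorem
\cite[Theorem 1.1]{HX1} recalled above serves, as in \cite{HX}, only
to draw the conclusion on stable equivalence in part (2).

\section{Preliminaries}\label{pre}

In this section, we fix our conventions and collect some facts on
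complexes.

Modules over Artin algebras are finitely generated left modules, $D$
is the usual duality, and $\nu_A=D\Hom_A(-,A)$. The composite of
morphisms $f:X\to Y$ and $g:Y\to Z$ is written $fg$, while functors
are composed from right to left. We write $\HK$ and $\HD$ for
morphisms in the homotopy category and in the derived category, and
$\thick(X)$ for the smallest triangulated subcategory that contains
$X$ and is closed under direct summands.

A bounded complex is called \emph{non-negative} if its terms in
negative degrees vanish; \emph{non-positive} complexes are defined
similarly. The terms of $\cpx{X}$ in degrees at least $i$ form a
subcomplex $\sigma_{\ge i}\cpx{X}$. For a non-negative complex
$\cpx{T}$, we put $T^+:=\sigma_{\ge1}\cpx{T}$. In the homotopy
category there is then a triangle
\begin{equation}\label{tri}
T^+\stackrel{\iota}{\lra}\cpx{T}\stackrel{\pi}{\lra}T^0\lra T^+[1].
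\end{equation}

A homomorphism $d:X\to Y$ is \emph{radical} if $1-dg$ is invertible
for all $g:Y\to X$, and a complex is \emph{radical} if its
differentials are. Over an Artin algebra $A$, every complex is the
direct sum of a radical and a contractible complex, and homotopy
equivalent radical complexes are isomorphic. It follows that the
objects isomorphic to bounded complexes of projective-injective
modules form a thick subcategory $\mathcal S_A$ of $\Db{A}$, and that
a bounded radical complex of projective modules lies in
$\mathcal S_A$ exactly when its terms are injective. If $\cpx{P}$ is a
radical complex of projective modules, bounded above, and $S$ is a
simple module, then
\begin{equation}\label{simple}
\HD(\cpx{P},S[i])\simeq\Hom_A(P^{-i},S).
\end{equation}
This group is non-zero exactly when the projective cover of $S$ is a
direct summand of $P^{-i}$.

For a ring $\Gamma$, a complex $\cpx{P}\in\Kb{\proj{\Gamma}}$ is a
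\emph{tilting complex} if $\HK(\cpx{P},\cpx{P}[i])=0$ for $i\ne0$ and
$\Gamma\in\thick(\cpx{P})$. Let $\Lambda$ be its endomorphism ring.
Rickard's theorem \cite{R} (see also \cite{K}) provides a triangle
equivalence
$\Db{\Gamma\mbox{-Mod}}\to\Db{\Lambda\mbox{-Mod}}$ that sends each
$Y\in\add(\cpx{P})$ to the projective module $\HK(\cpx{P},Y)$. For
Artin algebras, it restricts to an equivalence
$\Db{\Gamma}\to\Db{\Lambda}$ on the level of finitely generated
modules. Any derived equivalence $F$ between Artin algebras $A$ and
$B$ induces an equivalence $\Kb{\proj{A}}\to\Kb{\proj{B}}$, and
$F(\nu_A\cpx{P})\simeq\nu_BF(\cpx{P})$ for all
$\cpx{P}\in\Kb{\proj{A}}$ (see \cite[Lemma 2.3]{HX1}).

The next lemma is known \cite[Lemma 2.2]{HX1}; we repeat the argument
in the cases that we need.

\begin{Lem}\label{KD}
For bounded complexes $\cpx{X}$ and $\cpx{Y}$, the canonical map
$\HK(\cpx{X},\cpx{Y})\to\HD(\cpx{X},\cpx{Y})$ is bijective in each of
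the following cases:

$(a)$ all $X^i$ are projective, or all $Y^i$ are injective;

$(b)$ both complexes are non-negative, and $X^i$ is projective for
$i>0$;

$(c)$ both complexes are non-positive, and $Y^i$ is injective for
$i<0$.
\end{Lem}

{\it Proof.} Case (a) is standard, and (c) is dual to (b). In case
(b), splice a projective resolution of $X^0$ with $X^+$ to get a
projective resolution $\cpx{P}\to\cpx{X}$. Since $\cpx{Y}$ is
non-negative, each chain map $\cpx{P}\to\cpx{Y}$ factorizes uniquely
through $\cpx{X}$, and homotopies involve only the terms $P^i=X^i$
with $i>0$. Hence
$\HK(\cpx{X},\cpx{Y})\simeq\HK(\cpx{P},\cpx{Y})\simeq\HD(\cpx{X},\cpx{Y})$.
$\square$

\section{Tilting complexes over $\Phi$-Auslander-Yoneda algebras}\label{proofs}

We first prove Theorem \ref{lift}. Then we establish two lemmas on
almost $\nu$-stable derived equivalences, and finally we deduce
Theorem \ref{main}.

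\subsection{From endomorphism algebras to Auslander-Yoneda algebras}

Let $N$ be a $B$-module, $\Phi$ an admissible set, and
$\Gamma:=\E_B(N)$. To avoid confusion with degrees in complexes, we
call $f_k$ the component of \emph{weight} $k$ of $f\in\E_B(X,Y)$. We
denote the additive functor $\E_B(N,-):\add(N)\to\proj{\Gamma}$ by
$V\mapsto\wt V$, and apply it to complexes term by term. Right
multiplication gives isomorphisms
\begin{equation}\label{yoneda}
\E_B(V,W)\simeq\Hom_\Gamma(\wt V,\wt W)\qquad\mbox{for } V,W\in\add(N),
\end{equation}
compatible with composition. Indeed, this is clear for $V=N$, and
follows in general by additivity. If $\Phi$ is finite and
$P\in\add(N)$ is projective with $\nu_BP\simeq P$, then
\begin{equation}\label{nu}
\nu_\Gamma\wt P\simeq D\E_B(P,N)=D\Hom_B(P,N)\simeq\Hom_B(N,\nu_BP)\simeq\wt P.
\end{equation}
These isomorphisms are $\End_B(N)$-linear, and hence $\Gamma$-linear,
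because elements of positive weight act as zero. Both formulas also
occur in \cite[Lemma 3.5]{HX}.

\medskip
{\bf Proof of Theorem \ref{lift}.} The hypothesis says that
$\HK(\cpx{T},\cpx{T}[i])=0$ for $i\neq0$, and that
$N\in\thick(\cpx{T})$ in $\Kb{\add(N)}$. The latter gives
$\Gamma=\wt N\in\thick(\cpx{\wt T})$.

For $k>0$, the group $\Ext^k_B(T^i,T^j)$ vanishes unless $i=j=0$.
Since the differentials have weight zero, (\ref{yoneda}) yields a
decomposition of Hom-complexes
$$\Hom^\bullet_\Gamma(\cpx{\wt T},\cpx{\wt T})
=\Hom^\bullet_B(\cpx{T},\cpx{T})\oplus J,\qquad
J:=\bigoplus_{0\ne k\in\Phi}\Ext^k_B(T^0,T^0),$$
with $J$ concentrated in degree zero. Taking cohomology, we see that
$\cpx{\wt T}$ is a tilting complex, and that
$\End_{\mathscr K}(\cpx{\wt T})=\End_{\mathscr K}(\cpx{T})\oplus J$.

We claim that, for $k>0$, composition with the map $\pi$ of
(\ref{tri}) gives bijections
\begin{equation}\label{shift}
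\HD(\cpx{T},\cpx{T}[k])\stackrel{\sim}{\lra}\HD(\cpx{T},T^0[k])
\stackrel{\sim}{\longleftarrow}\HD(T^0,T^0[k]).
\end{equation}
By Lemma \ref{KD} (a), morphisms from or to a shift of $T^+$ may be
computed in the homotopy category. So $\HD(T^+,T^0[j])=0$ for
$j\ge0$, and the right-hand map is bijective. The left-hand map is
the middle one in the exact sequence
$$\HK(\cpx{T},T^+[k])\to\HD(\cpx{T},\cpx{T}[k])\to
\HD(\cpx{T},T^0[k])\to\HK(\cpx{T},T^+[k+1]).$$
The first map factorizes through $\HK(\cpx{T},\cpx{T}[k])=0$. The
last group equals $\HK(\cpx{T},\cpx{T}[k+1])=0$, since neither chain
maps nor homotopies from $\cpx{T}$ reach the term $T^0$ of
$\cpx{T}[k+1]$, which lies in degree $-k-1\le-2$. This proves the
claim.

Now write a chain endomorphism of $\cpx{\wt T}$ as $p=u+b$, where $u$
is a chain endomorphism of $\cpx{T}$ and $b\in J$. Its term in degree
zero is $p^0=u^0+b\in\E_B(T^0)$. By (\ref{shift}) and the equality
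$u\pi=\pi u^0$, there is a unique $f\in\E_B(\cpx{T})$ such that
$$f_0=u\ \mbox{ in }\Db{B}\qquad\mbox{and}\qquad f\pi=\pi p^0.$$
If $f'$ corresponds in the same way to $p'=u'+b'$, then
$(ff')_0=uu'$ and $ff'\pi=f\pi (p')^0=\pi(pp')^0$. Thus $p\mapsto f$
is an algebra homomorphism. It is the direct sum of the canonical map
in weight zero and the bijections (\ref{shift}) in positive weights.
As $\End_{\mathscr K}(\cpx{T})=\End_{\mathscr D}(\cpx{T})$ by Lemma
\ref{KD} (b), it induces an isomorphism
$$\rho:\End_{\mathscr K}(\cpx{\wt T})\lra\E_B(\cpx{T}),$$
which satisfies $\rho(\wt u)=u$ for $u\in\End_{\mathscr K}(\cpx{T})$.
$\square$

\subsection{A criterion for almost $\nu$-stability}\label{almost}

In this subsection, $F:\Db{A}\to\Db{B}$ is a derived equivalence of
Artin algebras, and $G$, $\cpx{Q}$, $\cpx{\bar Q}$ are as in the
introduction. We assume only that $\cpx{\bar Q}$ is non-negative. Then
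$H^i(\cpx{Q})\simeq\HD(\cpx{\bar Q},B[i])=0$ for $i>0$, so the radical
complex $\cpx{Q}$ is non-positive. We fix a $B$-module $E$ with
$$\add(E)=\add\Big(\bigoplus_{i>0}\bar Q^i\Big).$$
The following lemma is \cite[Lemma 3.1]{HX1}. Testing against simple
modules gives a quick proof.

\begin{Lem}\label{form}
For every $A$-module $X$, there is a non-negative radical complex
$\cpx{\bar Q_X}\simeq F(X)$ with $\bar Q_X^i\in\add(E)$ for $i>0$.
\end{Lem}

{\it Proof.} Let $\cpx{Z}\simeq F(X)$ be a radical complex of
projective modules, bounded above. Let $S$ be a simple $B$-module with
$\Hom_B(E,S)=0$. Then $H^j(G(S))\simeq\HD(\cpx{\bar Q},S[j])=0$ for
$j\ne0$, so $G(S)$ is isomorphic to a module. By (\ref{simple}), we
get $\Hom_B(Z^i,S)\simeq\HD(X,G(S)[-i])=0$ for $i>0$. Hence
$Z^i\in\add(E)$ for $i>0$. Moreover,
$H^j(\cpx{Z})\simeq\HD(\cpx{Q},X[j])=0$ for $j<0$. So we may take the
complex $0\to{\rm Coker}(d_Z^{-1})\to Z^1\to Z^2\to\cdots$. $\square$

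\medskip
By Lemma \ref{KD} (b), the complex $\cpx{\bar Q_X}$ is unique up to
isomorphism. By definition \cite{HX1}, the module $\bar F(X)$ is its
term $\bar Q_X^0$.

The next criterion is a variant of \cite[Proposition 3.8 and Lemma
3.9]{HX1}; see \cite{H} for related characterizations.

\begin{Lem}\label{crit}
Suppose that $\nu_BE\simeq E$, and let $\cpx{U}\simeq G(E)$ be a
bounded radical complex of projective modules. The following are
equivalent:

$(a)$ $F$ is almost $\nu$-stable;

$(b)$ $U^i$ is injective for all $i<0$;

$(c)$ $\nu_AU^i\simeq U^i$ for all $i$.
\end{Lem}

{\it Proof.} Since $\cpx{U}\in\add(\cpx{Q})$ and both complexes are
radical, we have $U^i\in\add(Q^i)$ for all $i$. In particular,
$\cpx{U}$ is non-positive, and (a) implies (b).

Assume (b). In $\Db{A}$ we have
$\nu_A\cpx{U}\simeq G(\nu_BE)\simeq\cpx{U}$. By Lemma \ref{KD} (c),
the radical complexes $\nu_A\cpx{U}$ and $\cpx{U}$ are homotopy
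equivalent, and therefore isomorphic. This gives (c).

To deduce (a) from (c), it suffices to show that
$\bigoplus_{i<0}Q^i$ lies in $\add(\bigoplus_{i<0}U^i)$. Let $S$ be a
simple module whose projective cover is a summand of $Q^{-i}$ for some
$i>0$. Then $H^i(F(S))\simeq\HD(\cpx{Q},S[i])\ne0$. Hence the last
non-zero term of the radical complex $\cpx{\bar Q_S}$ lies in a degree
$m>0$, and $H^m(F(S))$ is a non-zero quotient of a module in
$\add(E)$. It follows that
$\HD(\cpx{U},S[m])\simeq\Hom_B(E,H^m(F(S)))\ne0$. By (\ref{simple}),
the projective cover of $S$ is a summand of $U^{-m}$. $\square$

\subsection{The induced derived equivalence}

Now let $F,X,M,N$ and $\Phi$ be as in Theorem \ref{main}. We choose
the module $E$ to be basic. Then $\nu_BE\simeq E$, and Lemma
\ref{crit} (c) shows that $G(E)\simeq\cpx{U}$ lies in $\mathcal S_A$.
As in \cite{HX}, we put
$$\cpx{T}:=\cpx{\bar Q}\oplus\cpx{\bar Q_X},$$
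and identify this complex with $F(M)$. It is a non-negative radical
complex over $\add(N)$, and $\add(\bigoplus_{i>0}T^i)=\add(E)$. In
particular, the terms of $T^+$ are projective-injective, and
$G(T^+)\in\mathcal S_A$.

\begin{Lem}\label{orth}
$\HK(\cpx{T},\cpx{T}[i])=0$ for all $i\ne0$.
\end{Lem}

{\it Proof.} For $i<0$, Lemma \ref{KD} (b) identifies this group with
$\HD(M,M[i])=0$.

Let $i>0$, and let $f:\cpx{T}\to\cpx{T}[i]$ be a chain map. For degree
reasons, $f$ takes values in the subcomplex $T^+[i]$, say
$f=g(\iota[i])$. Write $T^+[i]\simeq F(\cpx{P})$ with $\cpx{P}$ a
bounded complex of projective-injective $A$-modules. Then $g$
corresponds to a morphism $M\to\cpx{P}$. This is a chain map by Lemma
\ref{KD} (a), so it takes values in the subcomplex
$\sigma_{\ge0}\cpx{P}$. Hence $g$ factorizes in $\Db{B}$ as
$$\cpx{T}\lra\cpx{W}\lra T^+[i],\qquad
\cpx{W}\simeq F(\sigma_{\ge0}\cpx{P}).$$
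Here $\cpx{W}$ is an iterated extension of the objects
$F(P^j)[-j]\in\add(\cpx{\bar Q}[-j])$ with $j\ge0$, so we may take it
to be a non-negative complex of projective modules. By Lemma \ref{KD}
(a) and (b), the factorization then holds in the homotopy category.
Thus $f$ factorizes there through an element of
$$\HK(\cpx{W},\cpx{T}[i])\simeq\HD(\cpx{W},\cpx{T}[i])
\simeq\HK(\sigma_{\ge0}\cpx{P},M[i]),$$
and the last group is zero for degree reasons. $\square$

\medskip
{\bf Proof of Theorem \ref{main}.} Put $\Lambda:=\E_A(M)$ and
$\Gamma:=\E_B(N)$.

(1) The subcategory $\thick(\cpx{T})$ of $\Kb{\add(N)}$ contains the
tilting complex $\cpx{\bar Q}$. So it contains $B$ and $T^+$, hence
$T^0$ by (\ref{tri}), and hence $N$. Together with Lemma \ref{orth},
this is the hypothesis of Theorem \ref{lift}. Therefore $\cpx{\wt T}$
is a tilting complex over $\Gamma$ with
$$\End_{\mathscr K}(\cpx{\wt T})\simeq\E_B(F(M))\simeq\Lambda,$$
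and (1) follows from Rickard's theorem.

(2) Let $\Phi$ be finite, so that $\Lambda$ and $\Gamma$ are Artin
algebras. Let $\hat G:\Db{\Gamma}\to\Db{\Lambda}$ be the equivalence
just obtained, and let $\hat F$ be a quasi-inverse. Then
$\hat F(\Lambda)\simeq\cpx{\wt T}$. This complex is radical, by
(\ref{yoneda}), because $\cpx{T}$ is radical and the morphisms of
positive weight form a nilpotent ideal. It is also non-negative,
$\add(\bigoplus_{i>0}\wt T^i)=\add(\wt E)$, and
$\nu_\Gamma\wt E\simeq\wt E$ by (\ref{nu}). So Lemma \ref{crit}
applies to $\hat F$, and its condition (b) holds once we know that
$\hat G(\wt E)\in\mathcal S_\Lambda$.

Consider the triangle functor
$$\Theta:\Kb{\proj{A}}\stackrel{F}{\lra}\Kb{\proj{B}}
\stackrel{\wt{(-)}}{\lra}\Kb{\proj{\Gamma}}
\stackrel{\hat G}{\lra}\Db{\Lambda}.$$
Let $P$ be a direct summand of $A$, and let $e\in\End_A(M)$ be the
projection onto $P$. Since $\rho(\wt u)=u$, the isomorphism in (1)
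matches $e$ with the projection of $\cpx{\wt T}$ onto $\wt{F(P)}$.
Hence $\Theta(P)\simeq\Lambda e\simeq\E_A(M,P)$, and by additivity
$\Theta(P)\simeq\E_A(M,P)$ for every projective $A$-module $P$. We
know that $\nu_AU^i\simeq U^i$. So (\ref{nu}), applied to $A$ and $M$,
shows that each $\Theta(U^i)$ is a projective-injective
$\Lambda$-module. Consequently
$\hat G(\wt E)\simeq\Theta(\cpx{U})$ lies in $\mathcal S_\Lambda$, and
$\hat F$ is almost $\nu$-stable. It therefore induces a stable
equivalence by \cite[Theorem 1.1]{HX1}. $\square$

\medskip
We close by showing what the argument amounts to in the simplest case.

\medskip
\noindent{\bf Example.} Let $A$ be self-injective, $F=[-1]$, and
$P\to X$ a projective cover. Then $\cpx{T}$ is the inclusion
$\Omega_A(X)\to P\oplus A$, placed in degrees $0$ and $1$. For $i=1$,
Lemma \ref{orth} says that maps from $\Omega_A(X)$ to projective
modules extend to $P$. The bijections (\ref{shift}) are the usual
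dimension shifts
$$\Ext^k_A(X,X)\simeq\Ext_A^{k+1}(X,\Omega_A(X))
\simeq\Ext^k_A(\Omega_A(X),\Omega_A(X)).$$
One recovers the derived equivalence between $\E_A(A\oplus X)$ and
$\E_A(A\oplus\Omega_A(X))$ of \cite[Corollary 1.2]{HX}.

\end{document}
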